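\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp divergence results]{Sharp divergence results for mock and scrambled Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the quarter Cantor measure with frequency digits $\{0,p\}$, we show that the Lebesgue constants, known to be bounded for $|p|=1$, grow linearly for $|p|=3$ and exponentially for every other odd $p$. Whenever $|p|>1$, the mock Fourier series of some integrable function diverges almost everywhere. For scrambled Fourier series we prove a dichotomy. If the digit polynomial has the form $Q(z^R)/Q(z)$, the classical convergence theorems hold. Otherwise the partial sum operators grow exponentially on every $L^q$ with $q\ne2$, and almost everywhere convergence fails for every $q<2$. The same happens for the quarter Cantor measure with $p=17$. The exponent $2$ is optimal: for every Hadamard pair, the series of a square integrable function converges almost everywhere.
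\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jorgensen and Pedersen \cite{JP98} found that the quarter Cantor measure has an orthonormal basis of exponentials, whose frequencies are the integers written in base $4$ with digits $\{0,1\}$. The resulting mock Fourier series behave very well. They converge uniformly for continuous functions and in norm for integrable functions, by Strichartz \cite{Str06}, and almost everywhere for integrable functions, by Tang and Wu \cite{TW26}.

The digits $\{0,p\}$ also lead to a basis, for every odd $p$. Dutkay, Han and Sun \cite[Theorem 2.3]{DHS14} proved, for a general self-similar measure $\mu$ with frequency digits $L$, that the $L^1$-norm of the Dirichlet kernel grows exponentially if
\begin{equation}\label{eqdhs}
\int\log\Big|\sum_{l\in L}e^{2\pi ilx}\Big|\,d\mu(x)>0 .
\end{equation}
Their numerical computations give \eqref{eqdhs} for three of the odd numbers below $30$, namely $p=17,23,29$. For Lebesgue measure the construction rearranges the ordinary Fourier series into a \emph{scrambled} one, and \eqref{eqdhs} says that the digit polynomial has Mahler measure greater than one.

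For $p=17$, Pan and Ai \cite{PA23} found an integrable function whose series diverges on a set of positive measure. For $p=3$ and certain multiples of $3$, Ai, Jiang and Lei \cite{AJL26b} obtained linear lower bounds for the Lebesgue functions on a countable dense set. Sufficient conditions for convergence are given in \cite{FTW22,AJL26a}; for the quarter Cantor measure they require $|p|=1$.

In this paper we decide, for every digit set, whether the Lebesgue constants of these two measures grow exponentially. We also show that the divergence can reach all the way to $L^2$.
\begin{enumerate}
\item For the quarter Cantor measure, the Lebesgue functions grow linearly when $|p|=3$ and exponentially when $|p|\ge5$, at almost every point. Uniform convergence, convergence in $L^1$, and almost everywhere convergence on $L^1$ each hold only for $|p|=1$ (Theorem \ref{thjp} and Corollary \ref{corjp}). No numerical computation is used.
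\item For Lebesgue measure the growth is linear if the digit polynomial has the form $Q(z^R)/Q(z)$. In all other cases, which include all those with \eqref{eqdhs}, it is exponential in $L^q$ for every $q\neq2$, and some function in $\bigcap_{q<2}L^q$ has an almost everywhere divergent series (Theorem \ref{thleb}). This comes from a general criterion (Theorem \ref{thmain}), which also applies to $p=17$.
\item For every Hadamard pair, the series of an $L^2$ function converges almost everywhere (Theorem \ref{thl2}).
\end{enumerate}
Two problems that we do not settle are stated at the end of the paper.

\begin{definition}
We keep the notation of \cite{DHS14}, and write $e_\xi(x)=e^{2\pi i\xi x}$. Let $R\ge2$ be an integer, and let $B,L\subset\bz$ both contain $0$ and have $N\ge2$ elements. We always assume that $(B,L)$ is a \emph{Hadamard pair}, that is, the matrix $N^{-1/2}(e^{2\pi ibl/R})_{b\in B,l\in L}$ is unitary. Put
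$$\tau_b(x)=\frac{x+b}R,\qquad \sigma_l(x)=\frac{x+l}R,\qquad m_B=\frac1N\sum_{b\in B}e_b .$$
Let $\mu$ be the probability measure that satisfies the \emph{invariance equation} $\int f\,d\mu=\frac1N\sum_b\int f\circ\tau_b\,d\mu$. Let $X$ be its support, and $\widehat\mu(\xi)=\int e_\xi\,d\mu$.

An \emph{extreme cycle} is a periodic orbit $c_0,\ c_1=\sigma_{l_0}c_0,\ \dots,\ c_0=\sigma_{l_{k-1}}c_{k-1}$ contained in $B^\perp=\{\xi\in\br:\xi B\subset\bz\}$. Let $\Lambda_0$ be the finite set of the negatives of all points of extreme cycles, and put
$$L_n=L+RL+\dots+R^{n-1}L,\qquad \Lambda_n=L_n+R^n\Lambda_0,\qquad D_n=\sum_{\lambda\in\Lambda_n}e_\lambda .$$
The partial sums, their maximal function and the \emph{Lebesgue functions} are
$$s_nf(x)=\int D_n(x-y)f(y)\,d\mu(y),\qquad s_*f=\sup_n|s_nf|,$$
$$\ell_n(x)=\int|D_n(x-y)|\,d\mu(y).$$
Thus $\|D_n\|_1=\ell_n(0)$, and the \emph{Lebesgue constant} is $\|s_n\|_{1\to1}=\|s_n\|_{\infty\to\infty}=\max_X\ell_n$.
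\end{definition}

\begin{theorem}[\cite{DJ06}]\label{thdj}
The functions $e_\lambda$, $\lambda\in\bigcup_n\Lambda_n$, form an orthonormal basis of $L^2(\mu)$.
\end{theorem}

We also take the following facts from \cite[Section 1 and Proposition 2.2]{DHS14}. The sets $\Lambda_n$ increase, and the sums defining $L_n$ and $\Lambda_n$ have no repetitions. The expansion $x=\sum_{j\geq1} b_jR^{-j}$ identifies $\mu$, up to null sets, with the uniform Bernoulli measure on $B^{\mathbb N}$. The shift becomes a mixing map $\cR$ with $\cR\tau_bx=x$.

\subsection{Cuntz isometries}
As in \cite{DJ12}, put $S_lf=e_l\cdot f\circ\cR$ for $l\in L$. Then $S_l^*f=\frac1N\sum_b(e_{-l}f)\circ\tau_b$, and the Hadamard property gives
$$S_l^*S_{l'}=\delta_{ll'}I,\qquad \sum_{l\in L}S_lS_l^*=I .$$
For a word $w=l_0\dots l_{n-1}$ let $S_w=S_{l_0}\cdots S_{l_{n-1}}$. Then $S_wf=e_\lambda\cdot f\circ\cR^n$ with $\lambda=\sum_j R^jl_j$. Since $S_le_\xi=e_{l+R\xi}$ for $\xi\in B^\perp$, we have
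\begin{equation}\label{eqrec}
s_{n+k}=\sum_{|w|=n}S_ws_kS_w^*,\qquad\text{and so}\qquad s_{n+k}(f\circ\cR^n)=(s_kf)\circ\cR^n .
\end{equation}

\subsection{Transfer operators on analytic functions}
Fix $r>\max\{|j|:j\in B\cup L\}$, so that $X\subset(-r,r)$. For $d=1,2$ let $\cA_d$ be the Banach algebra of power series $\sum c_\alpha x^\alpha$ in $d$ variables with finite norm $\sum|c_\alpha|r^{|\alpha|}$. The compactness in the next lemma is a standard device going back to Ruelle \cite{Rue76}.

\begin{lemma}\label{lemcpt}
Let $Wf=\sum_jw_j\cdot f\circ\psi_j$ be a finite sum, where $w_j\in\cA_d$ and $\psi_j$ acts on each variable by an affine map of $[-r,r]$ into $(-r,r)$. There are $C$ and $\theta<1$ with the following property. If $W^nf\to0$ in some Hausdorff vector topology weaker than the norm topology of $\cA_d$, then $\|W^nf\|\le C\theta^n\|f\|$.
\end{lemma}

\begin{proof}
There is $r'<r$ with $\|x^\alpha\circ\psi_j\|\le r'^{|\alpha|}$, so $W$ is compact. Hence $f=f_1+f_2$, where $\|W^nf_2\|\le C\theta^n\|f\|$ and $f_1$ lies in the finite dimensional spectral subspace for the eigenvalues of modulus at least $1$. The two topologies agree on that subspace. So $W^nf_1\to0$ in norm, which forces $f_1=0$.
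\end{proof}

\section{The Dirichlet kernel}

\begin{definition}
A nonzero integer $t$ is a \emph{branching carry} if, for some $m\ge1$, at least two elements $\lambda\in L_m$ satisfy
$$\lambda+t\in L_m+R^mt .$$
In other words, there are two blocks of $m$ digits such that adding $t$ to either of them reproduces the carry $t$. We denote by $g$ the greatest common divisor of $L$.
\end{definition}

\begin{theorem}\label{thmain}
Suppose that there is a branching carry $t$ such that $\widehat\mu$ does not vanish identically on $t+g\bz$. Then for every $q\in[1,\infty]$, $q\ne2$, there are $c>0$ and $\rho>1$ such that
\begin{equation}\label{eqexp}
\|s_n\|_{q\to q}\ge c\rho^n,\qquad(n\ge0).
\end{equation}
\end{theorem}

By duality and interpolation it is enough to treat $1<q<2$. We fix such a $q$, with conjugate exponent $q'$. The proof needs a change of digits and two lemmas.

Let $\lambda_0$ and $\lambda_0+a$ be two elements as in the definition. Put
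$$R'=R^m,\qquad B'=B+RB+\dots+R^{m-1}B,\qquad L'=L_m-\lambda_0 .$$
Then $(B',L')$ is a Hadamard pair for $R'$ with the same $\mu$, $B^\perp$ and $g$, and
\begin{equation}\label{eqfour}
0,\quad a,\quad (1-R')t,\quad a+(1-R')t\quad\text{belong to }L'.
\end{equation}
Replacing $m$ by $jm$ and $\lambda_0$ by $\lambda_0(1+R'+\dots+R'^{j-1})$ changes $L'$ into $L'+R'L'+\dots+R'^{j-1}L'$. This preserves \eqref{eqfour} and the set of points of extreme cycles. So we may assume that all extreme cycles of the new pair are fixed points. Their negatives form the set
$$F=\{u\in B^\perp:(1-R')u\in L'\},$$
which contains $0$ and $t$. \emph{Until the end of the proof of Theorem \ref{thmain}, $\tau_b$ and $S_l$ refer to the new pair, while $s_n$ and $D_n$ keep their meaning.}

We have $S_{(1-R')u}e_u=e_u$ for $u\in F$. By Theorem \ref{thdj}, the distinct vectors among the $S_we_u$ form an orthonormal basis. Hence $L^2(\mu)=\bigoplus_{u\in F}H_u$, where $H_u$ is the closed span of the vectors $S_we_u$ with $u$ fixed. The projection $P_u$ onto $H_u$ commutes with every $S_l$. By \eqref{eqfour},
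\begin{equation}\label{eqabs}
e_a\in H_0,\qquad e_{t+a}\in H_t .
\end{equation}

For $k\in\cA_2$ let $s_n[k]$ be the operator with kernel $k(x,y)D_n(x-y)$. Expanding $k$ in monomials gives
\begin{equation}\label{eqschur}
\|s_n[k]\|_{q\to q}\le\|k\|\,\|s_n\|_{q\to q}.
\end{equation}
Since $X$ is infinite, $\cA_2$ embeds in $L^2(\mu\times\mu)$. In particular $s_n[k]\ne0$ if $k\ne0$. Write $(\bar\gamma\otimes\phi)(x,y)=\overline{\gamma(x)}\phi(y)$ for real $x,y$, and $k_u=\bar e_u\otimes e_u$. Define $Vf=e_{\lambda_0}\cdot f\circ\cR^m$ and
$$\cK k(x,y)=N^{-2m}\sum_{b,b'\in B'}\sum_{l\in L'}e_l(\tau_bx-\tau_{b'}y)\,k(\tau_bx,\tau_{b'}y).$$

\begin{lemma}\label{lemK}
We have $V^*s_{n+m}[k]V=s_n[\cK k]$. The powers $\cK^M$ converge in operator norm on $\cA_2$ to an operator $\Pi$ of finite rank, and
\begin{equation}\label{eqPi}
\Pi(\bar\gamma\otimes\phi)=\sum_{u\in F}\ip{P_u\phi}{\gamma}k_u .
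\end{equation}
\end{lemma}

\begin{proof}
We have $D_{n+m}(z)=e_{\lambda_0}(z)D_n(R'z)\sum_{l\in L'}e_l(z)$. Also $D_n(R'(\tau_bx-\tau_{b'}y))=D_n(x-y)$, because $\Lambda_n\subset B^\perp$. The first assertion follows by applying the invariance equation in both variables.

The formula for $S_l^*$ gives
$$\cK^M(\bar\gamma\otimes\phi)=\sum_{|w|=M}\overline{S_w^*\gamma}\otimes S_w^*\phi .$$
By the Cauchy--Schwarz inequality, the norm of this function in $L^2(\mu\times\mu)$ is at most $\|\gamma\|_2\|\phi\|_2$.

Suppose that $\phi$ and $\gamma$ are basis vectors. For large $M$ they equal $S_we_u$ and $S_{w'}e_{u'}$, with words of length $M$ ending in $(1-R')u$ and $(1-R')u'$. These words coincide only if $\phi=\gamma$. So the sum is $k_u$ if $\phi=\gamma$, and $0$ otherwise. By density, it converges in $L^2(\mu\times\mu)$ to the right side of \eqref{eqPi} for all $\phi,\gamma\in L^2(\mu)$.

Summing over monomials, we get $\cK^Mk\to\Pi k$ in $L^2(\mu\times\mu)$ for every $k\in\cA_2$, where $\Pi$ is a bounded map onto the span of the $k_u$. Since $\cK k_u=k_u$, Lemma \ref{lemcpt} applied to $k-\Pi k$ gives $\|\cK^M-\Pi\|\to0$.
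\end{proof}

For $\Phi,\Gamma\in C(X)$ define the matrix
$$J(\Phi,\Gamma)=\big(\ip{P_v(e_u\Phi)}{e_u\Gamma}\big)_{u,v\in F}.$$

\begin{lemma}\label{lemJ}
If some product $J(\Phi_1,\Gamma_1)\cdots J(\Phi_d,\Gamma_d)$ has spectral radius greater than $\prod_i\|\Phi_i\|_q\|\Gamma_i\|_{q'}$, then \eqref{eqexp} holds.
\end{lemma}

\begin{proof}
By approximation we may take $\Phi_i,\Gamma_i$ to be polynomials. Put $\cK_ik=\cK^M((\bar\Gamma_i\otimes\Phi_i)k)$ and $\mathcal G=\cK_d\cdots\cK_1$. By Lemma \ref{lemK},
$$s_n[\cK_ik]=(\Gamma_iV^M)^*\,s_{n+mM}[k]\,(\Phi_iV^M).$$
Therefore
$$\|s_n[\mathcal Gk]\|_{q\to q}\le\beta_M\|s_{n+mMd}[k]\|_{q\to q},\qquad \beta_M=\prod_i\|\Phi_iV^M\|_{q\to q}\|\Gamma_iV^M\|_{q'\to q'} .$$
By the invariance equation, $\|\Phi V^Mf\|_q^q$ is the integral of $|f|^q$ times the average of $|\Phi|^q\circ\tau_{b_1}\circ\dots\circ\tau_{b_M}$ over all $b_1,\dots,b_M$. This average tends to $\|\Phi\|_q^q$ uniformly on $X$. So $\beta_M\to\prod_i\|\Phi_i\|_q\|\Gamma_i\|_{q'}$ as $M\to\infty$.

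By Lemma \ref{lemK}, $\mathcal G$ converges in norm to an operator of finite rank, which acts on the vectors $k_u$ by the given product of matrices. Nonzero eigenvalues of such an operator persist under small perturbations. So for some $M$ there is $k\ne0$ with $\mathcal Gk=\eta k$ and $|\eta|>\beta_M$. The positive numbers $\|s_n[k]\|_{q\to q}$ then grow by a factor of at least $|\eta|/\beta_M$ whenever $n$ increases by $mMd$. Now use \eqref{eqschur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Suppose that no product satisfies the hypothesis of Lemma \ref{lemJ}. Then every such product has trace of modulus at most $\#F\prod_i\|\Phi_i\|_q\|\Gamma_i\|_{q'}$.

The matrices $J_j=J(e_{ja},e_{ja})=(\|P_ve_{u+ja}\|_2^2)_{u,v}$, $j\in\bz$, are stochastic, and $J_0=I$. Let $E=\lim_n\frac1n\sum_{i=1}^nJ_1^i$, and let $\nu$ be its rank. Then $E$ is stochastic and $E^2=EJ_1=E$. By \eqref{eqabs}, $E_{00}=E_{tt}=1$.

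Since $E$ is a limit of convex combinations of powers of $J_1$, we have
$$|\tr\,(EJ(\Phi,\Gamma))^n|\le\#F\,(\|\Phi\|_q\|\Gamma\|_{q'})^n,\qquad(n\geq1).$$
So $EJ(\Phi,\Gamma)$ has spectral radius at most $\|\Phi\|_q\|\Gamma\|_{q'}$. Its rank is at most $\nu$. Hence the self-adjoint operator $Af=\nu^{-1}\sum_{u,v}E_{vu}\,e_{-u}P_v(e_uf)$ satisfies
$$\ip{A\Phi}\Gamma=\nu^{-1}\tr(EJ(\Phi,\Gamma)),\qquad|\ip{A\Phi}\Gamma|\le\|\Phi\|_q\|\Gamma\|_{q'} .$$
Thus $A$ is a contraction on $L^q$ and $L^{q'}$, and by interpolation on $L^2$. As $\ip{A1}1=\ip{Ae_a}{e_a}=1$, it fixes $1$ and $e_a$.

We now use the case of equality in H\"older's inequality, as in And\^o's work on contractive projections \cite{And66}. For $|z|<1$ let $\Phi=1+ze_a$ and
$$\Gamma=|\Phi|^{q-2}\Phi=\sum_{i,j\ge0}\binom{q/2}i\binom{q/2-1}jz^i\bar z^j\,e_{(i-j)a}.$$
Then $\ip\Phi{A\Gamma}=\ip\Phi\Gamma=\|\Phi\|_q\|\Gamma\|_{q'}$ and $\|A\Gamma\|_{q'}\le\|\Gamma\|_{q'}$. It follows that $A\Gamma=\Gamma$. None of the binomial coefficients vanishes, so comparing the coefficients of $z^i\bar z^j$ gives $Ae_{ja}=e_{ja}$ for all $j\in\bz$.

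Consequently $\tr(EJ_jE)=\nu$. The stochastic matrix $EJ_jE$ has bounded powers and acts on the $\nu$-dimensional range of $E$, so it is the identity there. Thus $EJ_jE=E$, and
$$\|P_te_{ja}\|_2^2=E_{00}(J_j)_{0t}E_{tt}\le E_{0t}=0 .$$

We have shown that $Y=\{n\in\bz:P_te_n=0\}$ contains $a\bz$. Since $P_t$ commutes with the isometries $S_l$, for each $l\in L'$ we have
$$n\in Y\iff l+R'n\in Y .$$
Taking $l=0$ gives $a'\bz\subset Y$, where $a'$ is the largest divisor of $a$ prime to $R'$. The maps $n\mapsto l+R'n$ permute $\bz/a'\bz$, and their inverses preserve the set of residue classes contained in $Y$. That set is then invariant under the finite group generated by these maps, which contains the translations by $L'$. So $g\bz\subset Y$. As $e_t\in H_t$, we get $\widehat\mu(t-gj)=\ip{e_t}{e_{gj}}=0$ for all $j\in\bz$, contrary to the hypothesis.
\end{proof}

\subsection{Almost everywhere convergence}
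We return to the pair $(B,L)$. Let $\mathbb E_n$ be the conditional expectation given the first $n$ digits of $x$. Comparing a sequence of operators with a martingale through a square function is a familiar method; see for instance \cite{JKRW98}.

\begin{theorem}\label{thl2}
For every Hadamard pair there is $C$ such that, for all $f\in L^2(\mu)$,
$$\sum_{n\ge0}\|s_nf-\mathbb E_nf\|_2^2\le C\|f\|_2^2 .$$
Consequently $s_*$ is bounded on $L^2(\mu)$, and $s_nf\to f$ almost everywhere.
\end{theorem}

\begin{proof}
Let $u_k(\xi)=\|(I-s_k)e_\xi\|_2^2$. We have $S_l^*e_\xi=m_B(\frac{\xi-l}R)e_{(\xi-l)/R}$, so \eqref{eqrec} gives
$$u_{k+1}(\xi)=\sum_{l\in L}\Big|m_B\Big(\frac{\xi-l}R\Big)\Big|^2u_k\Big(\frac{\xi-l}R\Big).$$
Both $u_0$ and $|m_B|^2$ extend to entire functions, and $u_k\to0$ pointwise on $\br$ by Theorem \ref{thdj}. By Lemma \ref{lemcpt}, $u_k\le C\theta^{2k}$ on $[-r,r]$ for some $\theta\in(1/R,1)$.

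Let $w$ be a word of length $n$ with frequency $\lambda\in L_n$, and put $\xi=\lambda/R^n\in[-r,r]$. The function $e_\lambda$ is the product of $e_\xi\circ\cR^n$ and a function of the first $n$ digits. Hence
$$\mathbb E_{n+k}S_wf=S_w\big(e_{-\xi}\mathbb E_k(e_\xi f)\big),\qquad\text{while}\qquad s_{n+k}S_wf=S_ws_kf .$$
The ranges of the $S_w$ decompose $L^2(\mu)$ orthogonally. Therefore, in operator norm on $L^2(\mu)$,
\begin{align*}
\|(I-s_{n+k})\mathbb E_n\|&\le\sup_{|\xi|\le r}u_k(\xi)^{1/2}\le C\theta^k,\\
\|(I-\mathbb E_{n+k})s_n\|&\le\sup_{|\xi|\le r}\sum_{\gamma\in\Lambda_0}\|(I-\mathbb E_k)e_{\xi+\gamma}\|_2\le CR^{-k}.
\end{align*}

Let $d_j=\mathbb E_j-\mathbb E_{j-1}$, with $\mathbb E_{-1}=0$. The operator $(s_n-\mathbb E_n)d_j$ equals $-(I-s_n)\mathbb E_jd_j$ if $j\le n$, and $s_n(I-\mathbb E_{j-1})d_j$ if $j>n$. So
$$\|s_nf-\mathbb E_nf\|_2\le C\sum_{j\ge0}\theta^{|n-j|}\|d_jf\|_2 .$$
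Young's inequality gives the first assertion. The others follow from Doob's inequality and the martingale convergence theorem.
\end{proof}

The next statement is a form of the maximal principle of Stein \cite{Ste61} and Sawyer \cite{Saw66}. We include the proof of the version that we need.

\begin{proposition}\label{prss}
Let $1\le q<2$. If $s_*$ is not of weak type $(q,q)$, then $s_*f=\infty$ almost everywhere for some $f\in L^q(\mu)$. If this hypothesis holds for all $q\in[1,2)$, then $f$ can be chosen in $\bigcap_{q<2}L^q(\mu)$. The hypothesis holds whenever $\sup_n\|s_n\|_{q_1\to q_1}=\infty$ for some $q_1\in(q,2)$.
\end{proposition}

\begin{proof}
The last sentence follows from the Marcinkiewicz interpolation theorem.

Let $0<\delta,\varepsilon<1$. Choose a bounded $f$ such that $\Omega=\{s_*f>1\}$ satisfies $\|f\|_q^q<\varepsilon\mu(\Omega)$, and put $K=\lceil1/(\delta\mu(\Omega))\rceil$. By mixing, there are $k_1,\dots,k_K$ such that the complement of $\Omega'=\bigcup_i\cR^{-k_i}\Omega$ has measure at most $(1-\mu(\Omega))^K+\delta\le2\delta$.

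Let $G=\sum_i\zeta_i\,f\circ\cR^{k_i}$, with independent standard complex Gaussian variables $\zeta_i$. Since $q\le2$, the expectation of $\|G\|_q^q$ is at most $K\|f\|_q^q\le2\varepsilon/\delta$. By \eqref{eqrec}, for almost every $x\in\Omega'$ some $s_nG(x)$ has variance greater than $1$. So $s_*G(x)\le\delta$ with probability at most $\delta$, and the expectation of $\mu\{s_*G\le\delta\}$ is at most $3\delta$. Some realization of $G$ therefore satisfies
$$\|G\|_q^q\le6\varepsilon/\delta,\qquad\mu\{s_*G\le\delta\}\le9\delta .$$

After scaling, for each $j$ there are bounded functions $G$ of arbitrarily small $L^q$-norm with $\mu\{s_*G\le j\}<1/j$. Finite combinations of basis exponentials are dense and have bounded maximal functions. Hence each of the open sets $\{f:\mu\{s_*f>j\}>1-1/j\}$ is dense in $L^q$. Under the second hypothesis they are dense in the Fr\'echet space $\bigcap_{q<2}L^q$. Baire's theorem finishes the proof.
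\end{proof}

\begin{corollary}\label{corsharp}
Assume the hypothesis of Theorem \ref{thmain}, and let $1\le q<\infty$.
\begin{enumerate}
\item We have $s_nf\to f$ in norm for all $f\in L^q(\mu)$ if and only if $q=2$.
\item We have $s_nf\to f$ almost everywhere for all $f\in L^q(\mu)$ if and only if $q\ge2$. In fact $s_*f=\infty$ almost everywhere for some $f\in\bigcap_{q<2}L^q(\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems \ref{thmain} and \ref{thl2} with the uniform boundedness principle and Proposition \ref{prss}.
\end{proof}

\begin{example}\label{ex17}
Let $R=4$, $B=\{0,2\}$ and $L=\{0,p\}$ with $p$ odd. Then $|\widehat\mu(\xi)|=\prod_{j\ge0}|\cos(\pi4^{-j}\xi/2)|$. So $\widehat\mu$ vanishes at the odd integers, but at no integer congruent to $2$ modulo $4$. The condition on $\widehat\mu$ in Theorem \ref{thmain} is therefore automatic. A nonzero integer $t$ is a branching carry exactly when, for some $m$,
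$$(4^m-1)t=p\sum_{j<m}\delta_j4^j,\qquad\delta_j\in\{-1,0,1\},$$
with at least one $\delta_j=0$. For $k\ge2$, this holds with $t=1$ when $p=4^k-1$ and $m=k$, and when $p=4^k+1$ and $m=2k$. It also holds for $p=13$, since $4^6-1=13(4^4+4^3-4-1)$. So Corollary \ref{corsharp} applies to all odd multiples of these numbers, and in particular to $p=17$.
\end{example}

\section{The quarter Cantor measure}

In this section $R=4$ and $B=\{0,2\}$, so $X\subset[0,2/3]$. The Hadamard pairs are given by $L=\{0,p\}$ with $p$ odd. By complex conjugation we may assume $p>0$.

\begin{theorem}\label{thjp}
\begin{enumerate}
\item If $p=3$, there are $c,C>0$ such that $\ell_n\le C(n+1)$ on $X$, and $\liminf_n\ell_n(x)/n\ge c$ for almost every $x$.
\item If $p\ge5$, there is $\rho>1$ such that, for almost every $x$, $\ell_n(x)\ge\rho^n$ for all large $n$.
\item If $p\ge3$, there is $f\in L^1(\mu)$ with $s_*f=\infty$ almost everywhere. If $p\ge5$, one can take $f\in L^q(\mu)$ for some $q>1$.
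\end{enumerate}
\end{theorem}

\begin{corollary}\label{corjp}
Each of the following holds if and only if $p=1$:
\begin{enumerate}
\item $s_nf\to f$ uniformly (or just pointwise) on $X$ for every $f\in C(X)$;
\item $s_nf\to f$ in $L^1(\mu)$ for every $f\in L^1(\mu)$;
\item $s_nf\to f$ almost everywhere for every $f\in L^1(\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p=1$ these are the results of \cite{Str06} and \cite{TW26}. For $p\ge3$ use Theorem \ref{thjp} and the uniform boundedness principle.
\end{proof}

\subsection{Ruelle operators}
On continuous functions on $I=[-p/3,p/3]$ define
$$T_\pm f(v)=\Big|\cos\frac{\pi v}2\Big|\,f\Big(\frac v4\Big)+\Big|\sin\frac{\pi v}2\Big|\,f\Big(\frac{v\pm p}4\Big).$$
Up to a change of variable, $T_+$ is the Ruelle operator of \cite{DHS14}. For multiples of $3$, both operators appear in \cite[Section 3.1]{AJL26b}, together with a form of \eqref{eqT} below.

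For $x\in X$ let $\epsilon_j=+$ if the $j$th digit of $x$ is $0$, and $\epsilon_j=-$ if it is $2$. Put $W_n(z)=\prod_{k<n}|2\cos(\pi p4^kz)|$, so that
\begin{equation}\label{eqW}
|D_{n+k}(x-y)|=W_n(x-y)\,|D_k(\cR^nx-\cR^ny)|,\qquad(x,y\in X).
\end{equation}
If $v=\frac p2(y-x)$, then $\frac p2(\tau_{b'}y-\tau_bx)$ equals $v/4$ when $b'=b$, and $(v\pm p)/4$ when $b'=b\pm2$. In these two cases $|\cos\pi p(\tau_{b'}y-\tau_bx)|$ equals $|\cos\frac{\pi v}2|$ and $|\sin\frac{\pi v}2|$. Applying the invariance equation $n$ times gives, for bounded $G$,
\begin{equation}\label{eqT}
\int W_n(x-y)G(\cR^ny)\,d\mu(y)=\int G(y)\,(T_{\epsilon_n}\cdots T_{\epsilon_1}1)\big(\tfrac p2(y-\cR^nx)\big)\,d\mu(y).
\end{equation}
With $G(y)=|D_0(\cR^nx-y)|$, this is a formula for $\ell_n(x)$.

The main point is that a single function $h$ satisfies $T_\pm h\ge h$ for all $p\ge3$. Define
$$\omega(v)=\cos\Big(\frac{2\pi}3\dist\big(v,\tfrac14+\tfrac12\bz\big)\Big),\qquad
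h(v)=\begin{cases}|\sin(2\pi v/3)|,&|v|\le1,\\ \omega(v),&|v|\ge1/2.\end{cases}$$
The two formulas for $h$ agree where both apply. The function $\omega$ is even and has period $1/2$. The function $h$ is even, continuous, at most $1$, and positive except at $0$. Let $Z=[-1,1]\cup\bz$.

\begin{lemma}\label{lemh}
For every $v\in\br$,
$$\Big|\cos\frac{\pi v}2\Big|\,h\Big(\frac v4\Big)+\Big|\sin\frac{\pi v}2\Big|\,\omega\Big(\frac{v+1}4\Big)\ge h(v),$$
with equality exactly when $v\in Z$.
\end{lemma}

\begin{proof}
Both sides are even, so let $v\ge0$. Put $a=\frac\pi6\dist(v,2\bz)\in[0,\pi/6]$. The left side equals $h(v/4)\cos3a+\sin3a\cos a$. If $v\le1$, then $h(v/4)=\sin a$, and both sides equal $\sin4a$. At positive integers both sides equal $\sqrt3/2$.

Now let $v>1$ and $v\notin\bz$, so that $0<a<\pi/6$. The value $h(v/4)$ is $\cos(\frac\pi6+a)$ for $v<2$, and $\cos(\frac\pi6-a)$ for $v>2$. So the left side is at least
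$$\Theta=\cos(\tfrac\pi6+a)\cos3a+\sin3a\cos a .$$
If $a\ge\pi/12$, then $h(v)=\sin4a$. This is less than $\Theta$, because $\sin a<\cos(\frac\pi6+a)$. If $a\le\pi/12$, then $h(v)=\cos(4a-\frac\pi6)$, and
$$\Theta-h(v)=\tfrac{\sqrt3}2\sin3a\sin a+\tfrac12\cos3a\cos a\,(\tan3a-2\tan a)>0.\qedhere$$
\end{proof}

Let $\alpha(v)$ and $\beta(v)$ be the two terms on the left in Lemma \ref{lemh}, divided by $h(v)$. They are continuous if we set $\alpha(0)=1/4$ and $\beta(0)=3/4$. The function $\alpha$ vanishes exactly at the odd integers, and $\beta$ exactly at the nonzero even integers.

Let $p\ge3$ and $v\in I$. Then $|v\pm p|/4\ge1/2$, so $h(\frac{v\pm p}4)=\omega(\frac{v+1}4)$. Hence
$$T_\pm(hf)=h\,U_\pm f,\qquad\text{where}\quad U_\pm f(v)=\alpha(v)f\Big(\frac v4\Big)+\beta(v)f\Big(\frac{v\pm p}4\Big).$$
By Lemma \ref{lemh}, $U_\pm1\ge1$, with strict inequality outside $Z$. Also
\begin{equation}\label{eqmin}
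\min_{x\in X}\int|D_0(x-y)|\,h\big(\tfrac p2(y-x)\big)\,d\mu(y)>0,
\end{equation}
because the integral is continuous in $x$, the integrand has finitely many zeros on $X$, and $\mu$ has no atoms.

\begin{lemma}\label{lemword}
If $p\ge5$, there is a word $w=w_1\dots w_k$ in the signs $\pm$ such that $\min_IU_{w_1}\cdots U_{w_k}1>1$.
\end{lemma}

\begin{proof}
The number $U_{w_1}\cdots U_{w_k}1(v)$ is the total weight of the paths of length $k$ from $v$. The $j$th step of a path goes from its position $u$ to $u/4$ with weight $\alpha(u)$, or to $(u+w_jp)/4$ with weight $\beta(u)$, and the weights of the steps are multiplied. The total exceeds $1$ if some path of positive weight is outside $Z$ after fewer than $k$ steps.

If $|u|<1$, then $\beta(u)>0$, and $|u\pm p|/4$ lies strictly between $(p-1)/4\ge1$ and $(p+1)/4$. These are consecutive multiples of $1/2$, so $(u\pm p)/4\notin Z$. Hence from $0$ or from a non-integer we get outside $Z$ in at most one step, whatever the sign.

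From a nonzero integer $u\in I$ just one step has positive weight. It leads to $u/4$ if $u$ is even, and to $(u\pm p)/4$ if $u$ is odd. So we eventually reach a non-integer or an odd integer. From an odd integer, one of the two signs leads to a non-integer.

Now treat the finitely many nonzero integers of $I$ in turn, each time extending the word until the path from that integer has met a non-integer. Append two more letters. Then $U_{w_1}\cdots U_{w_k}1>1$ on $I$, and this function is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thjp}]
(ii) Let $\rho_0>1$ be the minimum in Lemma \ref{lemword}. If $\epsilon_n\dots\epsilon_1$ contains $j$ disjoint copies of $w$, then
$$T_{\epsilon_n}\cdots T_{\epsilon_1}1\ge h\,U_{\epsilon_n}\cdots U_{\epsilon_1}1\ge\rho_0^jh .$$
By the law of large numbers there is $c>0$ such that, for almost every $x$, we can take $j\ge cn$ for all large $n$. Now use \eqref{eqT} and \eqref{eqmin}.

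(i) Here $I=[-1,1]$, so $U_\pm1=1$. Write $T_\pm1=1+h\chi$, where
$$\chi(v)=\frac{|\cos\frac{\pi v}2|+|\sin\frac{\pi v}2|-1}{h(v)},\qquad\chi(0)=\frac34 .$$
This function is continuous on $I$ and positive on $(-1,1)$. By induction,
\begin{equation}\label{eqlin}
T_{\epsilon_n}\cdots T_{\epsilon_1}1=1+h\sum_{j=1}^nU_{\epsilon_n}\cdots U_{\epsilon_{j+1}}\chi\le1+Cnh .
\end{equation}
This gives the upper bound.

The function $U_-\chi$ is positive on $(-1,1]$, since the step from $1$ leads to $-1/2$. Then $U_+U_-\chi$ is positive on $I$, since the step from $-1$ leads to $1/2$. So the sum in \eqref{eqlin} is at least a constant times the number of $j\in[1,n-2]$ with $\epsilon_{j+2}=+$ and $\epsilon_{j+1}=-$. The lower bound follows as in (ii).

(iii) First let $p\ge5$. Choose $x_0\in X$ and $|f|\le1$ with $|s_nf(x_0)|=\max_X\ell_n\ge1$. Since $|(s_nf)'|\le C8^n$, for large $n$ we have $|s_nf|\ge\frac12\max_X\ell_n$ at the points that share their first $2n$ digits with $x_0$. These form a set of measure $4^{-n}$. By (ii),
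$$\|s_n\|_{q\to q}=\|s_n\|_{q'\to q'}\ge\tfrac12\rho^n4^{-n/q'}$$
for large $n$. This is unbounded when $q$ is close to $1$, and Proposition \ref{prss} applies.

Now let $p=3$. By Proposition \ref{prss}, it suffices to show that $s_*$ is not of weak type $(1,1)$. Suppose that it is. Approximating point masses gives
\begin{equation}\label{eqweak}
\mu\{x:\sup_n|D_n(x-y)|>\lambda\}\le C/\lambda,\qquad(y\in X,\ \lambda>0).
\end{equation}
Below, $\iint$ denotes the integral of a function of $x-y$ against $\mu\times\mu$. Since $|D_n|\le2^{n+1}$, \eqref{eqweak} implies
\begin{equation}\label{eqmax}
\iint\max_{n\le M}|D_n|\le C_1M,\qquad(M\geq1).
\end{equation}
We will contradict this by showing that kernels with distant indices are nearly disjointly supported.

For $0<s<1$ we have $s|1+e_3|^2\le|1+se_3|^2$. As $\widehat\mu$ vanishes at the odd integers,
$$\iint\log|1+se_3|=\sum_{j\ge1}\frac{(-1)^{j+1}s^j}j|\widehat\mu(3j)|^2\le-\frac{s^2}2|\widehat\mu(6)|^2 .$$
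Since $\widehat\mu(6)\neq0$, letting $s\to1$ gives $\iint\log|1+e_3|<0$. By the ergodic theorem for $\cR\times\cR$, $D_k(x-y)\to0$ almost everywhere. By \eqref{eqweak}, $\sup_k|D_k|^{1/2}$ is integrable, so $\delta_k=\iint|D_k|^{1/2}\to0$. From \eqref{eqW}, \eqref{eqT} and \eqref{eqlin},
$$\iint|D_nD_{n+k}|^{1/2}\le C_2n\delta_k,\qquad(n\ge1).$$
Also $\iint|D_n|\ge c_1n$ for large $n$, by (i) and Fatou's lemma.

Nonnegative numbers satisfy $\max_ia_i\ge\sum_ia_i-\sum_{i<j}\sqrt{a_ia_j}$. Apply this to $a_i=|D_{(K+i)k}|$, $1\le i\le K$, and use \eqref{eqmax} with $M=2Kk$. After division by $M$ we obtain, for large $k$,
$$C_1\ge\tfrac12c_1K-C_2K^2\delta_k .$$
Letting $k\to\infty$ and then $K\to\infty$ gives a contradiction.
\end{proof}

\subsection{The kernel at the origin}
The quantity estimated in \cite{DHS14} is $\|D_n\|_1=\ell_n(0)$, and the origin need not behave like a typical point. Let $\mathcal C$ be the set of points of extreme cycles. They lie in $\frac12\bz\cap[0,p/3]$, and each has the form $4c'-l$ with $c'\in\mathcal C$ and $l\in L$. So they are integers congruent to $0$ or $-p$ modulo $4$.

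\begin{theorem}\label{thzero}
\begin{enumerate}
\item Let $p\ge5$, and suppose that no two points of $\mathcal C$ differ by $1$ or $3$. Then $\|D_n\|_1\ge c\rho^n$ for some $c>0$ and $\rho>1$. The hypothesis fails for only $O(M^{\log_43})$ values $p\le M$.
\item Let $d\in\{1,3\}$. Suppose that $\mathcal S$ is a nonempty union of extreme cycles, and that each point of $\mathcal S$ is at distance $d$ from another point of $\mathcal S$. Then $\|D_n\|_1$ is bounded if $d=1$, and is $O(n)$ if $d=3$. This applies to $p=d(4^k-1)$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) No difference of points of $\mathcal C$ equals $2$. If two points differed by $4$, their successors would differ by $1$. So distinct points of $\mathcal C$ are at least $5$ apart. Let $I_+=[0,p/3]$. For $v\in I_+$ and $l\in L$ we have:
\begin{equation}\label{eqpred}
\text{if $c_1\in\mathcal C$ and $|\sigma_lv-c_1|\le1$, then $c_1=\sigma_lc_0$ for some $c_0\in\mathcal C$.}
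\end{equation}
Indeed, for $p\ge7$ the intervals $\sigma_0I_+$ and $\sigma_pI_+$ are at distance $p/6>1$. For $p=5$ we have $\mathcal C=\{0\}$ and $\sigma_pv>1$.

Put $H(v)=h(\dist(v,\mathcal C))$. Write $v=c+\psi$, where $c$ is a nearest point of $\mathcal C$. Let $c'=\sigma_lc$ be its successor, and let $l'$ be the other digit. As $c$ is even exactly when $l=0$, the operator $T_+$ gives the weights $|\cos\frac{\pi\psi}2|$ and $|\sin\frac{\pi\psi}2|$ to the points
$$\sigma_lv=c'+\psi/4\qquad\text{and}\qquad\sigma_{l'}v=c'+(\psi\pm p)/4 .$$
If one of these is at distance less than $1/2$ from some $c_1\in\mathcal C$, then $|v-c_0|<2$ in \eqref{eqpred}. This forces $c_0=c$, so the point is $\sigma_lv$ and $c_1=c'$. It follows that
$$H(\sigma_lv)=h(\psi/4),\qquad H(\sigma_{l'}v)=\omega((\psi+1)/4).$$
Thus $T_+(Hf)=H\,Uf$, where the operator $Uf(v)=\alpha(\psi)f(\sigma_lv)+\beta(\psi)f(\sigma_{l'}v)$ preserves $C(I_+)$.

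We claim that from each $v$ some path of positive weight reaches a point with $\psi\notin Z$. If $|\psi|<1$, then $\sigma_{l'}v$ is such a point. Indeed, it is not an integer, and if it were within $1$ of $\mathcal C$, then \eqref{eqpred} would give $c_0\ne c$ with $|c_0-c|<5$. If $\psi$ is a nonzero integer, the only path of positive weight either reaches a non-integer, or repeats an integer and so reaches $\mathcal C$. In both cases we arrive at $|\psi|<1$ or $\psi\notin Z$. This proves the claim.

The continuous functions $U^k1$ increase with $k$, and by the claim they eventually exceed $1$ at each point. By compactness, $\min U^k1>1$ for some $k$. Hence $T_+^n1\ge HU^n1\ge c\rho^nH$. Since $H$ has finitely many zeros, \eqref{eqT} with $x=0$ gives the lower bound.

If the hypothesis fails, then $1/p$ or $3/p$ has the form $\sum_{j\ge1}\delta_j4^{-j}$ with $\delta_j\in\{-1,0,1\}$. The numbers of this form in $[0,3\cdot4^{-k}]$ are covered by $O(3^k)$ intervals of length $4^{-2k}$. For $4^k\le p<4^{k+1}$, the numbers $1/p$ are at least $4^{-2k-2}$ apart. So this range contains $O(3^k)$ exceptional values.

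(ii) Let $v=c+\psi$, now with any $c\in\mathcal S$ and $|\psi|\le d/3$. Let $\tilde c\in\mathcal S$ be at distance $d$ from $c$. The two points have opposite parity, so their successors $c'$ and $\tilde c'$ use different digits. Thus $T_+$ gives the weights $|\cos\frac{\pi\psi}2|$ and $|\sin\frac{\pi\psi}2|$ to $c'+\psi/4$ and $\tilde c'+(\psi\pm d)/4$. In particular $\mathcal S+[-d/3,d/3]$ is invariant under $\sigma_0$ and $\sigma_p$, so it contains their attractor $\frac p2X$.

For $d=3$, induction with the equality case of Lemma \ref{lemh} gives $T_+^n1(c+\psi)\le1+Cnh(\psi)$, as in \eqref{eqlin}. For $d=1$, induction gives $T_+^n1(c+\psi)\le1+7|\psi|$, because $\frac\pi2+7(\frac14+\frac\pi6)<7$. Now use \eqref{eqT}. For $p=d(4^k-1)$ take $\mathcal S=\{d\sum_{j<k}\delta_j4^j:\delta_j\in\{0,1\}\}$.
\end{proof}

\begin{example}
If $p>1$ and $p$ times the Jorgensen--Pedersen spectrum is again a spectrum, then $\mathcal C=\{0\}$, and $\|D_n\|_1$ grows exponentially. The extreme cycles for $p<30$ are listed in \cite[Example 2.5]{DHS14}. In that range, $\|D_n\|_1$ is bounded for $p=1,3,15$, is $O(n)$ for $p=9$, and grows exponentially for the other eleven values.
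\end{example}

\section{Lebesgue measure}

Let $B=\{0,\dots,R-1\}$, and let $L$ be a complete set of residues modulo $R$ containing $0$. Then $\mu$ is Lebesgue measure on $[0,1]$, the sets $\Lambda_n$ exhaust $\bz$, and the $s_n$ are the partial sums of the scrambled Fourier series. Here $\|s_n\|_{1\to1}=\|D_n\|_1$.

\begin{definition}
Let $P(z)=\sum_{l\in L}z^{l-\min L}$. We call $L$ \emph{telescoping} if $P(z)=Q(z^R)/Q(z)$ for some polynomial $Q$ with $Q(0)=1$.
\end{definition}

\begin{theorem}\label{thleb}
\begin{enumerate}
\item If $L$ is telescoping, then $cn\le\|D_n\|_1\le Cn$ for $n\ge1$, with $c>0$. Moreover $s_nf\to f$ in norm and almost everywhere for all $f\in L^q$, $1<q<\infty$.
\item If $L$ is not telescoping, then $\|s_n\|_{q\to q}$ grows exponentially for every $q\in[1,\infty]$, $q\ne2$, and the conclusions of Corollary \ref{corsharp} hold.
\end{enumerate}
\end{theorem}

The matrix in the following lemma is a version of the contact matrix of a self-similar tile \cite{GH94}. See \cite{He06} for related results on the boundaries of such tiles in $\br$.

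\begin{lemma}\label{lemtel}
If $L$ is not telescoping, then $g\bz$ contains a branching carry.
\end{lemma}

\begin{proof}
Define
$$\mathcal Tf(x)=\frac1R\sum_{b\in B}|P(e^{2\pi i\tau_bx})|^2f(\tau_bx).$$
For $t\in\bz$ we have $\mathcal Te_t=\sum e_{t'}$, where the sum runs over the $(l,l',t')\in L\times L\times\bz$ with $l+t=l'+Rt'$. Since $g$ is prime to $R$, the operator $\mathcal T$ preserves the span $\mathcal V$ of the $e_t$ with $t\in g\bz$ and $|t|\le\deg P$. Also $\mathcal T1=R$ and $\mathcal Tf(0)=Rf(0)$.

The set of $f\in\mathcal V$ with $f\ge0$, $f(0)=0$ and $\int_0^1f=1$ is compact and convex, and it contains $1-\cos2\pi gx$. The continuous map $f\mapsto\mathcal Tf/\int_0^1\mathcal Tf$ preserves it. By Brouwer's theorem, it contains a function $f$ with $\mathcal Tf=\eta f$ and $\eta>0$.

Suppose that $\eta\le1$. By concavity of the logarithm,
$$\log\eta+\log f(x)\ge\frac1R\sum_b\log\big(|P(e^{2\pi i\tau_bx})|^2f(\tau_bx)\big).$$
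Integrating, and using Jensen's formula with $P(0)=1$, we get
$$\log\eta\ge2\int_0^1\log|P(e^{2\pi ix})|\,dx\ge0 .$$
So equality holds throughout. Thus $P$ has no zeros in the open unit disc, and $|P(e^{2\pi ix})|^2f(x)=f(Rx)$. By the Fej\'er--Riesz theorem, $f$ is a constant multiple of $|Q(e^{2\pi ix})|^2$, where $Q$ is a polynomial without zeros in the open disc and $Q(0)=1$. The polynomials $P(z)Q(z)$ and $Q(z^R)$ have equal moduli on the circle, no zeros inside it, and the value $1$ at $0$. They are therefore equal, and $L$ is telescoping.

Hence $\eta>1$. Let $A$ be the matrix of $\mathcal T$ on $\mathcal V$ modulo constants, in the basis $e_t$, $t\ne0$. As $f$ is not constant, $\eta$ is an eigenvalue of $A$. So $\tr A^m$ is unbounded, and $(A^m)_{tt}\ge2$ for some $m$ and $t\ne0$. This entry is the number of $\lambda\in L_m$ with $\lambda+t\in L_m+R^mt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thleb}]
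Part (ii) follows from Lemma \ref{lemtel} and Theorem \ref{thmain}, because $0\in t+g\bz$ and $\widehat\mu(0)=1$.

For (i), note that
$$P_n(z):=\sum_{\lambda\in L_n}z^{\lambda-\min L_n}=\prod_{k<n}P(z^{R^k})=\frac{Q(z^{R^n})}{Q(z)} .$$
Letting $n\to\infty$ shows that the Taylor coefficients of $1/Q$ are all $0$ or $1$. They satisfy a linear recurrence, so they are eventually periodic, with some period $d$. Then $(1-z^d)/Q(z)$ is a polynomial, and $(1-z^d)P_n(z)$ has a bounded number of nonzero terms. It follows that $L_n$, and hence $\Lambda_n$, is a disjoint union of a bounded number of arithmetic progressions of difference $d$.

The classical estimate for the Dirichlet kernel now gives $\|D_n\|_1\le Cn$. By the Carleson--Hunt theorem \cite{Hun68}, the maximal function of the Fourier sums over intervals of integers is bounded on $L^q$ for $1<q<\infty$. Restricting the frequencies to a residue class modulo $d$ is a contraction on $L^q$. So $s_*$ is bounded on $L^q$, which gives both kinds of convergence.

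Finally, every finite set $\Sigma\subset\bz$ satisfies $\|\sum_{\lambda\in\Sigma}e_\lambda\|_1\ge c\log\#\Sigma$, by the solution of Littlewood's conjecture \cite{Kon81,MPS81}. As $\#\Lambda_n\ge R^n$, this gives the lower bound.
\end{proof}

\begin{example}
The set $L=\{0,\dots,R-1\}$ is telescoping, with $Q=1-z$. For $R=4$, so is $L=\{0,1,8,9\}$, with $Q=(1-z)(1+z^2)$.

If $L$ is telescoping, then $P$ has Mahler measure one and $R-1$ divides $\deg P$. So Theorem \ref{thleb}(ii) covers every $L$ satisfying \eqref{eqdhs}, such as the set $\{0,1,5\}$ for $R=3$ from \cite{DHS14}. It covers other sets as well. For $R=4$ and $L=\{0,1,6,7\}$, the polynomial $P=(1+z)(1+z^6)$ has Mahler measure one, but its degree is not divisible by $3$.
\end{example}

Two problems about the quarter Cantor measure remain open.

\begin{question}
Theorem \ref{thzero} leaves undecided a set of values of $p$ of density zero. Does $\|D_n\|_1$ grow exponentially for every $p\ge5$ that is not covered by part (ii) of that theorem?
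\end{question}

\begin{question}
When $p\geq3$ admits no branching carry, as for $p=3,5,7$, for which $q$ are the operators $s_n$ uniformly bounded on $L^q(\mu)$?
\end{question}

\end{document}
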